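\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf A short proof of H\"older stability for the waveguide conductivity from a single lateral measurement}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the stability theorem of Cristofol, Li and Soccorsi for the conductivity of a wave equation in an infinite cylinder. It rests on two divergence identities and quotes no Carleman estimate. It gives every H\"older exponent below one, from Neumann data on part of the lateral boundary. In space dimension five or more we assume an a priori bound on one solution, which the original proof uses tacitly in a stronger form.
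\end{abstract}

\section{Statement of the problem and results}

\subsection{Introduction}

Let $\Omega:=\omega\times\R$, where $\omega\subset\R^{n-1}$, $n\ge2$, is bounded and open. We study the recovery of the coefficient $c(x)$ of the equation $\pd_t^2u-\nabla\cdot c\nabla u=0$ in a bounded part of $\Omega$, when one solution is observed on a bounded part of $\pd\Omega$ for a finite time. Cristofol, Li and Soccorsi \cite{CLS} obtained H\"older stability for conductivities that are strictly monotone in a transverse direction. Our purpose is to simplify the proof of their theorem.

The underlying method is due to Bukhgeim and Klibanov \cite{BK}. It was applied to this equation in bounded domains by Imanuvilov and Yamamoto \cite{IY} and by Klibanov and Yamamoto \cite{KY}. The proof in \cite{CLS} checks the pseudoconvexity of a weight and invokes Isakov's general Carleman estimate. It then cuts off in space and time, applies the estimate to two time derivatives of the solution, and concludes with a trace inequality and a first-order Carleman estimate from \cite{IY}.

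Several parts of this scheme have since been shortened in bounded domains. Huang, Imanuvilov and Yamamoto \cite{HIY} observed that cut-off functions are unnecessary, because the weight is small where data are missing. Baudouin, de Buhan and Ervedoza \cite{BBE} use a one-parameter Carleman estimate that also controls the initial velocity. Ma \cite{Ma} and, for the conductivity, Ma and Zhai \cite{MZ} avoid time reflection by combining a pointwise Carleman estimate with a weighted energy estimate. These are the closest works to this one. We borrow the treatment of the unobserved boundary from \cite{HIY}, and we stay in $t>0$ as in \cite{Ma,MZ}. Lemma \ref{lm-tr} is the first-order estimate of \cite{IY}, used as in \cite{CLS} and reproved here.

The new simplification concerns the hyperbolic estimate. After division by $c^{1/2}$, all the coefficients of the principal part are strictly monotone in the same sense. The classical multiplier identity of Rellich \cite{Re}, for the derivative in the direction of monotonicity, therefore has a positive definite interior term. In a long cylinder the Carleman multiplier is a small perturbation of that derivative, so neither a pseudoconvexity analysis nor an auxiliary zero-order multiplier is needed. Moreover, a slight tilt of the multiplier in time makes the initial energy appear as the flux through $t=0$. One identity thus replaces both the Carleman estimate and the energy or trace estimate that usually follows it.

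Section \ref{sec-direct} gives the bounds needed on the direct problem. The Carleman estimate is proved in Section \ref{sec-C}, and the stability theorem in Section \ref{sec-inv}.

\subsection{Settings}

\subsubsection{Notations}

All functions are real valued. We write $x=(x',x_n)\in\omega\times\R$, $x_{n+1}:=t$ and $\pd_j:=\pd/\pd x_j$. The symbols $\nabla$ and $\Delta$ act on $x$, while $\nabla_{x,t}$ and $\dv$ act on $(x,t)$. The norm of $H^k(G)$ is $\|\cdot\|_{k,G}$, and $\nu=(\nu',0)$ is the outward unit normal to $\Gamma:=\pd\omega\times\R$. For $L,T>0$ we set
\[
\Omega_L:=\omega\times(-L,L),\qquad Q_L:=\Omega_L\times(0,T),\qquad \Sigma_L:=\pd\omega\times(-L,L)\times(0,T).
\]

\subsubsection{Statement of the problem}

Assume that $\pd\omega$ is $C^5$, and consider
\begin{equation}\label{ibvp}
\begin{cases}
\pd_t^2u-\nabla\cdot c\nabla u=0&\text{in }\Omega\times(0,T),\\
u(\cdot,0)=\theta_0,\quad \pd_tu(\cdot,0)=0&\text{in }\Omega,\\
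u=0&\text{on }\Gamma\times(0,T).
\end{cases}
\end{equation}
Let $A=-\nabla\cdot c\nabla$ be the self-adjoint operator in $L^2(\Omega)$ defined by the form $\int_\Omega c|\nabla f|^2dx$ on $H^1_0(\Omega)$. We wish to determine $c$ in $\Omega_\ell$ from $\pd_\nu u$ on $\Sigma_L$.

\subsubsection{Admissible conductivities and initial data}

Fix a unit vector $a'\in\R^{n-1}$ and positive constants $\mathfrak a_0,c_m,c_M,\eta_0,M_0$. Fix also an open neighborhood $\mathcal O_*$ of $\pd\omega$ in $\R^{n-1}$, a function $c_*$ on $(\mathcal O_*\cap\omega)\times\R$, and an open set $\omega_*$ with $\overline{\omega\setminus\mathcal O_*}\subset\omega_*\subset\omega$.

The class $\Lambda$ consists of the $c\in W^{4,\infty}(\Omega)$ that equal $c_*$ in $(\mathcal O_*\cap\omega)\times\R$ and satisfy
\begin{equation}\label{adm-c}
\|c\|_{W^{4,\infty}(\Omega)}\le c_M,\qquad c\ge c_m\ \text{ and }\ a'\cdot\nabla_{x'}c\ge\mathfrak a_0\ \text{ in }\Omega.
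\end{equation}
The class $\Theta_L$ consists of the $\theta_0\in D(A^{5/2})\cap W^{3,\infty}(\Omega)$ such that
\begin{equation}\label{adm-th}
\|\theta_0\|_{W^{3,\infty}(\Omega)}+\|\theta_0\|_{5,\Omega}\le M_0,\qquad
-a'\cdot\nabla_{x'}\theta_0\ge\eta_0\ \text{ in }\omega_*\times(-L,L).
\end{equation}
The space $D(A^{5/2})$ is the same for all $c\in\Lambda$; see Section \ref{sec-direct}.

\subsubsection{Main result}

The measurement is made on $\Sigma_L^-:=\{(x,t)\in\Sigma_L;\ a'\cdot\nu'(x)<0\}$.

\begin{theorem}\label{thm}
For all $\ell>0$ and $\kappa\in(0,1)$ there exist $L=T>\ell$ and $C>0$ with the following property. Let $c_1,c_2\in\Lambda$ and $\theta_0\in\Theta_L$, and let $u_j$ solve \eqref{ibvp} with $c=c_j$. If $n\ge5$, assume also that, for a given constant $M_1$,
\begin{equation}\label{high}
\|\nabla\pd_t^2u_2\|_{L^2(0,T;L^\infty(\Omega_L))}+\|\Delta\pd_t^2u_2\|_{L^2(0,T;L^n(\Omega_L))}\le M_1.
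\end{equation}
Then
\begin{equation}\label{stab}
\|c_1-c_2\|_{1,\Omega_\ell}\le C\,\|\pd_t^2\pd_\nu(u_1-u_2)\|_{0,\Sigma_L^-}^{\kappa}.
\end{equation}
The constants $L$ and $C$ depend only on $\omega,\ell,\kappa,a',\mathfrak a_0,c_m,c_M,\eta_0,M_0$, except that $C$ also depends on $M_1$ when $n\ge5$.
\end{theorem}

Theorem 1.1 of \cite{CLS} provides one unspecified exponent $\kappa$ and uses all of $\Sigma_L$. Three further points must be made in comparing the two statements. We refer throughout to the arXiv version of \cite{CLS}.

\smallskip\noindent
a) \emph{The data.} The estimate printed there contains a norm of $u_1-u_2$ on $\Sigma_L$, where this function vanishes. Its proof uses the traces of $\nabla_{x,t}\pd_t^k(u_1-u_2)$ for $k=2,3$, that is, Neumann data. Accordingly, the sequel \cite{BCL} uses the norm of $\pd_\nu(u_1-u_2)$ in $H^3(0,T;L^2(\pd\omega\times(-L,L)))$. This dominates the norm in \eqref{stab}.

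\smallskip\noindent
b) \emph{The initial state.} In \cite{CLS} the lower bound in \eqref{adm-th} carries no restriction on $x_n$. That is incompatible with $\nabla\theta_0\in L^2(\Omega)$, so the literal statement is vacuous in every dimension. We require the bound only for $|x_n|<L$, where the original proof uses it. This weaker condition can be met (Remark \ref{rm}). The variant in \cite{BCL}, with a lower bound decaying in $x_n$, is not considered here.

\smallskip\noindent
c) \emph{High dimensions.} Step 2 of \cite[Section 4.2]{CLS} treats $\nabla\pd_t^ku_2$ and $\Delta\pd_t^ku_2$, $k=2,3$, as bounded functions. This is stronger than \eqref{high}, and it does not follow from the $H^5$ estimate cited there. For $n\le4$ our proof closes this gap with no additional hypothesis. For $n\ge5$ we do not prove \eqref{stab} without \eqref{high}, and we do not know whether that is possible. Condition \eqref{high} holds for smoother data (Remark \ref{rm}).

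\section{Analysis of the direct problem}\label{sec-direct}

We use classical elliptic regularity up to the boundary \cite[Theorem 4.18]{Mc}, in the following form. If $c\in\Lambda$, $r\in\{0,1,2,3\}$, $f\in H_0^1(\Omega)$ and $Af\in H^r(\Omega_2)$, then $f\in H^{r+2}(\Omega_1)$ and
\begin{equation}\label{ell}
\|f\|_{r+2,\Omega_1}\le C\left(\|Af\|_{r,\Omega_2}+\|f\|_{1,\Omega_2}\right),\qquad C=C(\omega,c_m,c_M).
\end{equation}

\begin{lemma}\label{lm-dir}
For $c\in\Lambda$ and $\theta_0\in D(A^{5/2})$, problem \eqref{ibvp} has a unique solution $u$ in $\bigcap_{k=0}^5C^k([0,T];H^{5-k}(\Omega))$. It satisfies $\pd_t^3u(\cdot,0)=0$ and
\begin{equation}\label{apriori}
\|\pd_t^ku(\cdot,t)\|_{5-k,\Omega}\le C(\omega,c_m,c_M)\,\|\theta_0\|_{5,\Omega},\qquad 0\le k\le5,\quad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Square \eqref{ell} and sum over the integer translations in $x_n$. This gives \eqref{ell} with $\Omega$ in place of $\Omega_1$ and $\Omega_2$. By induction from the cases $m=0,1$, we get $D(A^{m/2})\subset H^m(\Omega)$ and $\|f\|_{m,\Omega}\le C\|(1+A)^{m/2}f\|_{0,\Omega}$ for $m\le5$. In the other direction,
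\[
\|(1+A)^{5/2}\theta_0\|_{0,\Omega}\le C\|(1+A)^2\theta_0\|_{1,\Omega}\le C\|\theta_0\|_{5,\Omega}.
\]
By the spectral theorem, $u(\cdot,t):=\cos(tA^{1/2})\theta_0$ has all the stated properties. Uniqueness follows from conservation of energy.
\end{proof}

In particular, $D(A^{5/2})$ consists of the $f\in H^5(\Omega)$ for which $f$, $Af$ and $A^2f$ vanish on $\Gamma$. These conditions involve $c$ only through $c_*$.

\section{Global Carleman estimate in the cylinder}\label{sec-C}

\subsection{The weight function}

After a Euclidean change of the variables $x'$, we may assume that $a'=(-1,0,\dots,0)$ and that $x_1<0$ in $\omega$. This changes $c_M$ and $M_0$ at most by a factor depending on $n$. We then have
\[
\pd_1c\le-\mathfrak a_0\ \text{ in }\Omega,\qquad \pd_1\theta_0\ge\eta_0\ \text{ in }\omega_*\times(-L,L),\qquad \Sigma_L^-=\Sigma_L\cap\{\nu_1>0\}.
\]
From now on $T=L\ge1$. Put $\gamma:=c_M/c_m$, $K:=2/(1-\kappa)$ and
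\[
\varphi(x,t):=e^{\gamma x_1}-K\,\frac{x_n^2+t^2}{L^2},\qquad \varphi_0:=\varphi(\cdot,0).
\]
On $\overline{Q_L}$ we have
\begin{equation}\label{levels}
\varphi\le\varphi_0\le1,\qquad\text{and}\qquad \varphi\le1-K\ \text{ if }|x_n|=L\text{ or }t=L.
\end{equation}
For $s\ge1$ we write
\[
N_s(f)^2:=\int_{\Omega_L}e^{2s\varphi_0}\left(|\nabla f|^2+s^2f^2\right)dx,\qquad \varepsilon_s:=e^{s(1-K)}.
\]

\subsection{A Carleman estimate for the initial state}

\begin{proposition}\label{pr-C}
There is $L_1=L_1(\omega,a',\mathfrak a_0,c_m,c_M,\kappa)\geq 1$ such that, for each $L\ge L_1$, one can find $s_0,C>0$ with the following property. Let $c\in\Lambda$ and $P:=\pd_t^2-\nabla\cdot c\nabla$. If $v\in H^2(Q_L)$, $v=0$ on $\Sigma_L$ and $\pd_tv(\cdot,0)=0$, then
\begin{equation}\label{carl}
N_s(v(\cdot,0))^2\le C\left(\|e^{s\varphi}Pv\|_{0,Q_L}^2+se^{2s}\|\pd_\nu v\|_{0,\Sigma_L^-}^2+s^3\varepsilon_s^2\|v\|_{2,Q_L}^2\right),\qquad s\ge s_0.
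\end{equation}
The constants $s_0$ and $C$ depend only on $L$ and on the same quantities as $L_1$.
\end{proposition}

\begin{proof}
Put $w:=e^{s\varphi}v$, $w_j:=\pd_jw$ and $E:=|\nabla_{x,t}w|^2+s^2w^2$. All sums run from $1$ to $n+1$.

\medskip\noindent\emph{First part: The conjugated equation.}
Let $g_1=\dots=g_n:=c^{1/2}$ and $g_{n+1}:=-c^{-1/2}$, so that
\begin{equation}\label{norm}
\sum_j\pd_j(g_j\pd_jv)=-c^{-1/2}Pv-\nabla c^{1/2}\cdot\nabla v.
\end{equation}
The functions $b:=c^{1/2}\gamma e^{\gamma x_1}$ and $p_0:=c^{1/2}\gamma^2e^{2\gamma x_1}$ are bounded below by positive constants. Define a function $p$ and a vector field $Z=\sum_jZ_j\pd_j$ by
\begin{align}
p&:=\sum_jg_j(\pd_j\varphi)^2=p_0+\frac{4K^2}{L^4}\left(c^{1/2}x_n^2-c^{-1/2}t^2\right),\label{p}\\
Z&:=\frac1b\sum_jg_j(\pd_j\varphi)\pd_j-\frac1{Ls}\pd_t
=\pd_1-\frac{2Ke^{-\gamma x_1}}{\gamma L^2}\Big(x_n\pd_n-\frac tc\,\pd_t\Big)-\frac1{Ls}\pd_t.\label{Z}
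\end{align}
Set $Sw:=\sum_j\pd_j(g_jw_j)+s^2pw$. Since $e^{s\varphi}\pd_je^{-s\varphi}=\pd_j-s\,\pd_j\varphi$, we have
\[
e^{s\varphi}\sum_j\pd_j(g_j\pd_jv)=Sw-2sb\,Zw-\frac{2b}{L}\pd_tw-sw\sum_j\pd_j(g_j\pd_j\varphi).
\]
By \eqref{norm}, it follows that $Sw=2sb\,Zw+\rho$ with $\rho^2\le C(e^{2s\varphi}|Pv|^2+E)$. Completing the square, we obtain
\begin{equation}\label{upper}
-2\,Sw\,Zw=-4sb(Zw)^2-2\rho\,Zw\le\frac{\rho^2}{4sb}\le\frac Cs\left(e^{2s\varphi}|Pv|^2+E\right).
\end{equation}

\medskip\noindent\emph{Second part: The multiplier identity.}
The product rule gives
\begin{align*}
-2\,\pd_j(g_jw_j)\,Zw&=-2\,\pd_j(g_jw_jZw)+\dv(g_jw_j^2Z)-\dv(g_jZ)w_j^2+2g_jw_j\sum_k(\pd_jZ_k)w_k,\\
-2pw\,Zw&=-\dv(pw^2Z)+\dv(pZ)w^2.
\end{align*}
Hence $-2\,Sw\,Zw=\dv F+B$, where
\begin{align*}
F_j&:=Z_j\Big(\sum_kg_kw_k^2-s^2pw^2\Big)-2g_jw_jZw-\delta_{j,n+1}\frac{2s}Lpw^2,\\
B&:=-\sum_j\dv(g_jZ)w_j^2+s^2\dv(pZ)w^2+2\sum_{j,k}g_j(\pd_jZ_k)w_jw_k+\frac{2s}L\pd_t(pw^2).
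\end{align*}
The last terms of $F$ and $B$ cancel in $\dv F+B$. They are included to make the flux at $t=0$ positive.

By \eqref{p} and \eqref{Z}, the function $p-p_0$ and the coefficients of $Z-\pd_1$ are $O(1/L)$ in $W^{1,\infty}(Q_L)$, uniformly in $s\ge1$ and $c\in\Lambda$. With the same uniformity,
\[
B=-\sum_j(\pd_1g_j)w_j^2+s^2(\pd_1p_0)w^2+O(1/L)\,E.
\]
All the leading coefficients are bounded below by positive constants, because
\[
-\pd_1g_j=-|g_j|\frac{\pd_1c}{2c}\ge\frac{\mathfrak a_0|g_j|}{2c_M}\quad(1\le j\le n+1),\qquad
\pd_1p_0=\Big(2\gamma+\frac{\pd_1c}{2c}\Big)p_0\ge\gamma p_0.
\]
Thus there are $\mu>0$ and $L_1$ such that $B\ge\mu E$ for $L\ge L_1$. Fix such an $L$. For large $s$, the term $CE/s$ in \eqref{upper} is at most $B$, and therefore
\begin{equation}\label{divF}
\dv F\le\frac Cs\,e^{2s\varphi}|Pv|^2\quad\text{a.e. in }Q_L.
\end{equation}

\medskip\noindent\emph{Third part: The boundary terms.}
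Since $w\in H^2(Q_L)$, we have $F\in W^{1,1}(Q_L)$, and the divergence theorem applies on the Lipschitz set $Q_L$. We estimate the outward flux of $F$ through each face.

At $t=0$ we have $\pd_tw=0$, $Z_{n+1}=-1/(Ls)$ and $p\ge p_0$. Hence
\[
-F_{n+1}=\frac1{Ls}\left(c^{1/2}|\nabla w|^2+s^2pw^2\right).
\]
As $e^{s\varphi}\nabla v=\nabla w-sw\nabla\varphi$, the flux through this face is at least $(Cs)^{-1}N_s(v(\cdot,0))^2$.

On $\Sigma_L$ we have $w=\pd_tw=0$ and $\nabla w=e^{s\varphi}(\pd_\nu v)\nu$. The normal component of $Z$ is $\nu_1$, so that of $F$ is $-c^{1/2}\nu_1e^{2s\varphi}(\pd_\nu v)^2$. By \eqref{levels}, the flux is at least $-Ce^{2s}\|\pd_\nu v\|_{0,\Sigma_L^-}^2$.

On the faces $|x_n|=L$ and $t=L$, \eqref{levels} gives $|F|\le CE\le Cs^2\varepsilon_s^2(|\nabla_{x,t}v|^2+v^2)$. By the trace theorem, the flux is at least $-Cs^2\varepsilon_s^2\|v\|_{2,Q_L}^2$.

Integrating \eqref{divF} over $Q_L$ and multiplying by $s$ now gives \eqref{carl}.
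\end{proof}

\section{Inverse problem}\label{sec-inv}

\subsection{Linearized problem and preliminary estimates}

Let $d:=\inf_\omega e^{\gamma x_1}\in(0,1)$, and fix
\begin{equation}\label{L}
L=T:=\max\left\{L_1,\ \ell\sqrt{K/d},\ \frac{4KM_0}{\gamma d\eta_0}\right\}.
\end{equation}
Then $L>\ell$, and
\begin{equation}\label{geom}
\varphi_0\ge0\ \text{ in }\Omega_\ell,\qquad
\nabla\theta_0\cdot\nabla\varphi_0\ge\gamma d\eta_0-\frac{2KM_0}L\ge\frac{\gamma d\eta_0}2\ \text{ in }\omega_*\times(-L,L).
\end{equation}
Below, $C$ and the lower bounds imposed on $s$ depend only on the quantities listed in Theorem \ref{thm}.

Put $q:=c_1-c_2$, $v:=\pd_t^2(u_1-u_2)$, $R:=\pd_t^2u_2$ and $P:=\pd_t^2-\nabla\cdot c_1\nabla$. Subtracting the two equations gives $P(u_1-u_2)=\nabla\cdot(q\nabla u_2)$. By Lemma \ref{lm-dir}, we have $\|v\|_{2,Q_L}\le C$ and
\begin{equation}\label{lin}
\begin{cases}
Pv=\nabla q\cdot\nabla R+q\Delta R&\text{in }Q_L,\\
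v(\cdot,0)=v_0:=\nabla\cdot(q\nabla\theta_0),\quad\pd_tv(\cdot,0)=0&\text{in }\Omega_L,\\
v=0&\text{on }\Sigma_L.
\end{cases}
\end{equation}
We first bound $q$ by the initial state of \eqref{lin}, and then the source term by $q$.

\begin{lemma}\label{lm-tr}
For all large $s$ we have $s^2N_s(q)^2\le C\left(N_s(v_0)^2+s^3\varepsilon_s^2\right)$.
\end{lemma}

\begin{proof}
Let $X:=\nabla\theta_0\cdot\nabla$, $z:=(sq,\nabla q)$ and $y:=(sv_0,\nabla v_0)$. The definition of $v_0$ gives
\[
Xq=v_0-q\Delta\theta_0,\qquad X\pd_iq=\pd_iv_0-\pd_i(q\Delta\theta_0)-\nabla\pd_i\theta_0\cdot\nabla q\quad(1\le i\le n).
\]
Hence $|Xz|\le|y|+C|z|$, by \eqref{adm-th}. Since $z$ vanishes outside $\omega_*\times\R$, \eqref{geom} yields, in $\Omega_L$,
\begin{align*}
\nabla\cdot\left(e^{2s\varphi_0}|z|^2\nabla\theta_0\right)
&=e^{2s\varphi_0}\left((2sX\varphi_0+\Delta\theta_0)|z|^2+2z\cdot Xz\right)\\
&\ge e^{2s\varphi_0}\left((\gamma d\eta_0s-C)|z|^2-2|z||y|\right).
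\end{align*}
Integrate over $\Omega_L$. We have $z=0$ near $\Gamma$, and $e^{2s\varphi_0}|z|^2\le Cs^2\varepsilon_s^2$ for $|x_n|=L$. Therefore
\[
(\gamma d\eta_0s-C)N_s(q)^2\le2N_s(q)N_s(v_0)+Cs^2\varepsilon_s^2.
\]
The claim follows on multiplying by $s$ and using Young's inequality.
\end{proof}

\begin{lemma}\label{lm-src}
For $s\ge4$ we have $\|e^{s\varphi}Pv\|_{0,Q_L}\le C\sqrt s\,(N_s(q)+\varepsilon_s)$.
\end{lemma}

\begin{proof}
Put $f:=e^{s\varphi_0}q$ and $h:=e^{s\varphi_0}|\nabla q|$. By \eqref{levels} and \eqref{lin},
\[
|e^{s\varphi}Pv|\le|f\Delta R|+h|\nabla R|,\qquad \|f\|_{1,\Omega_L}+\|h\|_{0,\Omega_L}\le CN_s(q).
\]
Recall from \eqref{apriori} that $\|R(\cdot,t)\|_{3,\Omega}\le C$.

a) Let $m:=\max(n,4)$. Then $\Delta R$ is bounded in $L^2(0,T;L^m(\Omega_L))$, by the embedding $H^1\subset L^4$ if $n\le4$ and by \eqref{high} if $n\ge5$. Since $H^1(\Omega_L)\subset L^{2m/(m-2)}(\Omega_L)$, H\"older's inequality gives $\|f\Delta R\|_{0,Q_L}\le CN_s(q)$.

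b) If $n\ne4$, then $\nabla R$ is bounded in $L^2(0,T;L^\infty(\Omega_L))$, by the embedding $H^2\subset L^\infty$ if $n\le3$ and by \eqref{high} if $n\ge5$. Hence $\|h\nabla R\|_{0,Q_L}\le CN_s(q)$, and we are done.

c) For $n=4$ we use the borderline embedding instead. Let $r:=2s/(s-2)$. Then
\[
\int_{\R^4}(1+|\xi|^2)^{-r}d\xi=\frac{\pi^2}{(r-1)(r-2)}\le Cs.
\]
Apply the Hausdorff--Young and H\"older inequalities to an $H^2(\R^4)$ extension of $\nabla R(\cdot,t)$. This gives $\|\nabla R(\cdot,t)\|_{L^s(\Omega_L)}\le C\sqrt s$. On the other hand, $h\le Ce^s$ and $\varepsilon_s^{-2/s}=e^{2(K-1)}$, so
\[
\|h\|_{L^r(\Omega_L)}\le\|h\|_{L^\infty(\Omega_L)}^{2/s}\|h\|_{0,\Omega_L}^{1-2/s}\le C(N_s(q)+\varepsilon_s)^{1-2/s}\le C(N_s(q)+\varepsilon_s).
\]
As $1/r+1/s=1/2$, H\"older's inequality gives $\|h\nabla R\|_{0,Q_L}\le C\sqrt s\,(N_s(q)+\varepsilon_s)$.
\end{proof}

\subsection{Completion of the proof}

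Let $\mathcal D:=\|\pd_\nu v\|_{0,\Sigma_L^-}$, which is the norm on the right of \eqref{stab}. Applying Lemma \ref{lm-tr}, Proposition \ref{pr-C} and Lemma \ref{lm-src} in turn, we get for large $s$
\[
s^2N_s(q)^2\le C\left(sN_s(q)^2+se^{2s}\mathcal D^2+s^3\varepsilon_s^2\right).
\]
For $s$ beyond some $s_*$, the first term on the right is absorbed by the left side. Since $\varphi_0\ge0$ in $\Omega_\ell$, we conclude that
\[
\|q\|_{1,\Omega_\ell}\le N_s(q)\le Ce^{2s}\left(\mathcal D+e^{-Ks}\right),\qquad s\ge s_*.
\]
If $0<\mathcal D\le e^{-Ks_*}$, choose $s$ with $e^{-Ks}=\mathcal D$. This gives $\|q\|_{1,\Omega_\ell}\le C\mathcal D^{1-2/K}=C\mathcal D^\kappa$. If $\mathcal D=0$, let $s\to\infty$ and use $K>2$. If $\mathcal D>e^{-Ks_*}$, then \eqref{stab} follows from the bound $\|q\|_{1,\Omega_\ell}\le C$ given by \eqref{adm-c}. Theorem \ref{thm} is proved. \qed

\begin{remark}\label{rm}
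The hypotheses can be met in every dimension.

a) Suppose that $\overline{\omega_*}\subset\omega$, as can be arranged by shrinking $\omega_*$. Choose $\chi\in C_0^\infty(\omega)$ equal to $1$ on $\omega_*$, and $\zeta\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$. The function $\theta_0(x):=\eta_0x_1\chi(x')\zeta(x_n/L)$ lies in $D(A^{5/2})$ and satisfies the lower bound in \eqref{adm-th}. Its norms in \eqref{adm-th} are $O(\eta_0\sqrt L)$, while \eqref{L} gives $L=O(1+M_0/\eta_0)$, with constants independent of $M_0$ and $\eta_0$. So $\theta_0\in\Theta_L$ once $M_0/\eta_0$ is large enough.

b) Let $k>n/2+3$ be an integer. Suppose that $\pd\omega$ is $C^k$, that $c_2\in W^{k-1,\infty}(\Omega)$, and that $\theta_0\in D(A^{k/2})$ for $c=c_2$. The proof of Lemma \ref{lm-dir} then bounds $\pd_t^2u_2$ in $C([0,T];H^{k-2}(\Omega))$, and Sobolev embedding gives \eqref{high}.
\end{remark}

\end{document}
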